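\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title[Idempotent plus cube-zero matrices over $\F_2$]{Sums of an idempotent and a cube-zero matrix over $\F_2$, and the nil-clean index of $\mathrm M_n(\F_2)$ for every $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in terms of elementary divisors, all matrices over $\F_2$ of the form $P+Q$ with $P^2=P$ and $Q^3=0$. It follows that $\mathrm M_n(\F_2)$ has nil-clean index four if and only if $n\notin\{1,2,3,5,6,7,10,11,15\}$. Thus Shitov's conjecture that the index is four for all $n\ge8$ holds with exactly three exceptions, $n=10,11,15$. The main tool is a duality coming from the root system $E_7$.
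\end{abstract}

\maketitle

\section{Introduction}

The \emph{nil-clean index} of $\mathrm M_n(\F_2)$ is the least $k$ such that every matrix in this ring is $P+Q$ with $P^2=P$ and $Q^k=0$. Call a square matrix over $\F_2$ \emph{good} if it has such a decomposition with $Q^3=0$. The empty matrix is good. We write $C_\chi$ for the companion matrix of $\chi$, and $kB$ for the direct sum of $k$ copies of $B$. Put
\[f=t^4+t^3+1,\qquad g=f(t+1)=t^4+t^3+t^2+t+1 .\]
Throughout, $h$ denotes one of $f,g$, and $\bar h$ denotes the other.

\subsection*{Previous results}
Every matrix over $\F_2$ is an idempotent plus a nilpotent \cite{BCDM}. \v Ster \cite{St18} proved that the index is at most four, with equality for $n=4,8$. Shitov \cite{Sh} proved that $kC_f$ is not good for odd $k$, so the index is four for $n\equiv4\pmod 8$. He conjectured that it is four for all $n\ge8$. \v Ster \cite[Theorem 3 and Corollary 4]{St22} then proved that no root of $f$ in a nonzero ring of characteristic two is an idempotent plus a cube-zero element. Hence the index is four whenever $4\mid n$. We quote this from the recent account in \cite{PD}, and it is the strongest earlier result known to us. Nonderogatory matrices are studied in \cite{BM}. Sums of an idempotent and a \emph{square}-zero matrix are classified in \cite{dSP}.

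\subsection*{New results}
We find the index for every $n$, and we classify all good matrices.

\begin{mainthm}\label{A}
The nil-clean index of $\mathrm M_n(\F_2)$ is $n$ for $n\le2$, is $3$ for $n\in\{3,5,6,7,10,11,15\}$, and is $4$ for all other $n$.
\end{mainthm}

The \emph{$h$-exponents} of a matrix are the exponents $e$ of its elementary divisors $h^e$, listed with multiplicity and padded with zeros as needed. Let $A$ have order $n$. Let $X$ be the restriction of $A$ to $\im h(A)$, and let $m=\rank h(A)$. Thus $X$ is obtained from $A$ by lowering each positive $h$-exponent by one. An \emph{$h$-reduct} of $A$ is a matrix $A'$ of order $6m-n$ such that
\begin{itemize}
\item $A'$ and $X$ have the same elementary divisors coprime to $h$, and
\item the $h$-exponents of $X$ and $A'$ can be paired so that paired exponents differ by at most one.
\end{itemize}

\begin{mainthm}\label{B}
Let $A\in \mathrm M_n(\F_2)$. Let $a,b,c$ be the numbers of its elementary divisors equal to $h,\bar h,h^3$ respectively, where $h\in\{f,g\}$ is chosen so that $a\ge b$. Put $\delta=\rank h(A)-a$.
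\begin{enumerate}
\item[(i)] If $\delta<0$, then $A$ is not good.
\item[(ii)] If $\delta\ge b+c$, then $A$ is good if and only if it is not similar to $(4s-1)C_h\oplus sC_{h^2}$ for any $s\geq1$.
\item[(iii)] If $0\le\delta<b+c$, then $A$ is good if and only if it has a good $h$-reduct. In this case the $h$-reducts have order less than $n/2$.
\end{enumerate}
\end{mainthm}

So goodness is decided from the elementary divisors by a recursion of depth at most $\log_2n$. For a large class of matrices, including all semisimple ones, the recursion can be solved.

\begin{mainthm}\label{C}
Let $A=aC_f\oplus bC_g\oplus B$, where $B$ has order $y\ge0$ and $f(B)g(B)$ is invertible. Then $A$ is good if and only if the sequence $(x_k)_{k\in\mathbb Z}$ defined by
\[x_0=a,\qquad x_1=b,\qquad x_{k-1}+x_{k+1}=4x_k+y\]
has no negative term. In particular, $aC_f\oplus B$ is good if and only if $a\le y$, and $aC_f\oplus bC_g$ is good if and only if $(2-\sqrt3)a\le b\le(2+\sqrt3)a$.
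\end{mainthm}

For example, $2C_f\oplus C_{t^2}$ is good and has $f$ as an invariant factor. So $C_f$ can be a block of the rational form of a good matrix, a possibility asked about in \cite{Sh}. We claim no novelty for the cases $n\le8$ and $4\mid n$ of Theorem~\ref{A}, or for nonderogatory matrices.

Section~\ref{s:dual} constructs a duality. It uses the reflection functors of Crawley-Boevey and Holland \cite{CBH}, and Crawley-Boevey's translation of additive matrix problems into star-shaped quivers \cite{CB}. Section~\ref{s:strict} relates the duality to reducts. Sections~\ref{s:chain} and~\ref{s:block} construct the basic decompositions, by an extension of the companion-matrix method of \cite{BCDM,St18,BM}. Section~\ref{s:proof} proves the theorems. No computer calculation is used.

\section{A duality}\label{s:dual}

A \emph{module} is a finite-dimensional vector space $V$ with operators $P,Q$ such that $P^2=P$ and $Q^3=0$. We always put $A=P+Q$, and we say that $V$ \emph{realizes} any matrix similar to $A$. The ground field is $\F_2$ unless another finite field of characteristic two is specified. Put $E=\F_{16}$.

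Fix $h$. A \emph{framed module} $M=(V,W)$ consists of a module $V$, a finite-dimensional space $W$ with an operator $X$, and linear maps $\iota\colon W\to V$ and $\pi\colon V\to W$ with
\[A\iota=\iota X,\qquad \pi A=X\pi,\qquad \iota\pi=h(A),\qquad \pi\iota=h(X).\]
A \emph{subobject} $(U,Y)$ consists of a submodule $U\subseteq V$ and an $X$-invariant subspace $Y\subseteq W$ with $\iota Y\subseteq U$ and $\pi U\subseteq Y$. Quotients are defined in the obvious way. Transposing all maps gives a framed module $M^*=(V^*,W^*)$, in which the roles of $\iota$ and $\pi$ are exchanged.

\begin{prop}\label{dual}
\textup{(a)} No nonzero module has $h(A)=0$.

\textup{(b)} For every framed module $M=(V,W)$ over $\F_2$ there is a framed module $DM=(V',W)$ over $\F_2$, with the same $W$ and $X$, such that
\[\dim V+\dim V'=6\dim W.\]
Moreover, if $(U,Y)$ is a subobject of one of $M$, $DM$, then the other has a subobject $(U',Y)$ with $\dim U+\dim U'=6\dim Y$. The same holds for subobjects of $M\otimes E$ and $DM\otimes E$.
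\end{prop}

Part (a) is due to \v Ster \cite{St22}, and it also comes out of our proof. It implies that in any subobject $(U,Y)$ the module $U$ is generated by $\iota Y$. Hence the correspondence in (b) is a bijection that preserves inclusions. Corresponding quotients satisfy the same dimension formula, by subtraction.

\begin{proof}
We work over $E$ until the last step. Consider the graph
\[
\begin{array}{ccccccccccccc}
&&&&p\\
&&&&|\\
q_2&-&q_1&-&0&-&1&-&2&-&3&-&4
\end{array}
\]
of type $E_8$. Deleting the vertex $4$ leaves $E_7$. Let $L$ be the $E_8$ root lattice, with simple roots $\alpha_v$ of norm $2$ and simple reflections $s_v$.

A \emph{representation} $N$ assigns a finite-dimensional space $N_v$ to each vertex, and a linear map $N_{uv}\colon N_v\to N_u$ to each ordered pair of adjacent vertices. It has \emph{weight} $\lambda=(\lambda_v)_{v\ne4}$ if
\[\sum_{u\sim v}N_{vu}N_{uv}=\lambda_vI\qquad\text{for all }v\ne4 .\]
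We extend $\lambda$ additively to the $E_7$ lattice. The symbol $\cong$ will mean an isomorphism that is the identity at the vertex $4$ (for framed modules, on $W$).

\smallskip
\emph{Step 1: a uniqueness principle.} Let $J$ be a set of vertices with $4\notin J$, and suppose that no nonzero representation of weight $\lambda$ is supported on $J$. Let $N,N'$ have weight $\lambda$ and the same spaces outside $J$. If every path with both ends outside $J$ acts identically in $N$ and $N'$, then $N\cong N'$.

Indeed, let $\Gamma\subseteq N\oplus N'$ be the subrepresentation generated by the diagonals at the vertices outside $J$. At these vertices $\Gamma$ equals the diagonal. So both projections of $\Gamma$ have kernel and cokernel supported on $J$, and they are isomorphisms.

\smallskip
\emph{Step 2: reflections} \cite{CBH}. Let $v\neq4$ and $\lambda_v\ne0$. Put $T=\bigoplus_{u\sim v}N_u$, and let $x\colon N_v\to T$ and $y\colon T\to N_v$ collect the maps at $v$. Then $yx=\lambda_v$. Define $F_vN$ by replacing $N_v$ with $\ker y$, the map $x$ with the inclusion $x'$, and the map $y$ with $y'=xy+\lambda_v$. Then
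\[y'x'=\lambda_v,\qquad x'y'=xy+\lambda_v .\]
So a path $u\to v\to u'$ is unchanged if $u\ne u'$, and is changed by $\lambda_v$ if $u=u'$. The functor $F_v$ replaces the image of the idempotent $xy/\lambda_v$ by its kernel. Hence it is an exact equivalence, and $F_vF_vN\cong N$. It changes the weight to $\lambda\circ s_v$, and it acts on the dimension vector $\sum_u(\dim N_u)\alpha_u$ by $s_v$.

These functors satisfy the braid relations up to $\cong$. This is known (see \cite{CBK}), but we include the short proof. Reflections at nonadjacent vertices clearly commute. Let $u,v$ be adjacent, with $\lambda_u,\lambda_v,\lambda_u+\lambda_v$ nonzero. The scalars used in $F_uF_vF_u$ are $\lambda_u,\lambda_u+\lambda_v,\lambda_v$. Those used in $F_vF_uF_v$ are the same in reverse order. Both composites exchange $\lambda_u$ and $\lambda_v$.

Step 1 applies to $J=\{u,v\}$, because the products $N_{uv}N_{vu}$ and $N_{vu}N_{uv}$ can be distinct nonzero scalars only if $N_u=N_v=0$. By the relations at $u$ and $v$, it suffices to compare paths that enter $J$, cross the edge $uv$ at most once, and leave $J$. Both composites add $\lambda_u+\lambda_v$ to each such path that is a loop, and leave the others unchanged. So $F_uF_vF_uN\cong F_vF_uF_vN$.

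Now let $w$ belong to the Weyl group of $E_7$, and suppose $\lambda(\beta)\ne0$ for all positive roots $\beta$ with $w\beta<0$. These values are exactly the scalars met along a reduced word for $w$. So each reduced word defines a functor $F_w$. Any two reduced words are connected by braid moves, so $F_wN$ is independent of the word up to $\cong$.

\smallskip
\emph{Step 3: framed modules as representations.} For an ordering $\xi=(\xi_1,\dots,\xi_4)$ of the roots of $h$, define the weight $\lambda^\xi$ by
\[\lambda_p=1,\quad\lambda_{q_1}=\lambda_{q_2}=0,\quad\lambda_0=\xi_1,\quad\lambda_k=\xi_k+\xi_{k+1}\quad(k=1,2,3).\]
Let $N$ have this weight. Put $V=N_0$, $P=N_{0p}N_{p0}$ and $Q=N_{0q_1}N_{q_10}$. The relations at $p,q_1,q_2$ give $P^2=P$ and $Q^3=0$. Put $A_0=P+Q$, and for $1\le k\le4$ put
\[d_k=N_{k,k-1},\qquad u_k=N_{k-1,k},\qquad A_k=d_ku_k+\xi_k .\]
The remaining relations say that $u_kd_k=A_{k-1}+\xi_k$. So $d_k$ and $u_k$ intertwine $A_{k-1}$ and $A_k$. We obtain a framed module $\res_\xi N$ by setting
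\[W=N_4,\qquad X=A_4,\qquad\iota=u_1u_2u_3u_4,\qquad\pi=d_4d_3d_2d_1 .\]

Every subobject $(U,Y)$ of $\res_\xi N$ comes from a subrepresentation. Take the spaces $N_{p0}U$, $N_{q_10}U$, $N_{q_2q_1}N_{q_10}U$ at $p,q_1,q_2$, and the space $d_k\cdots d_1U+u_{k+1}\cdots u_4Y$ at the vertex $k$.

Conversely, every framed module $M$ over $E$ equals $\res_\xi N$ for the following representation $N=\ext_\xi M$. At $p,q_1,q_2$ put $\im P,\im Q,\im Q^2$. The maps away from $0$ are $P,Q,Q$, and the maps towards $0$ are inclusions. For $l\le3$ let $V^l,W^l$ be the generalized $\xi_l$-eigenspaces of $A,X$. Let $V^4,W^4$ be the sums of all the other primary components. Put $N_k=\bigoplus_{l>k}V^l\oplus\bigoplus_{l\le k}W^l$, and let $t$ act as $A$ or $X$. On the $l$-th summand put
\[d_k=I,\quad u_k=t+\xi_k\quad(k\ne l),\qquad d_l=\pi,\quad u_l=\iota\prod_{k\ne l}(t+\xi_k)^{-1}.\]

Let $k\in\{1,2,3\}$, and let $\xi'$ be $\xi$ with $\xi_k$ and $\xi_{k+1}$ exchanged. Then $\lambda^{\xi'}=\lambda^\xi\circ s_k$, and
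\begin{equation}\label{swap}
\res_{\xi'}F_kN=\res_\xi N,\qquad F_k\ext_\xi M\cong\ext_{\xi'}M .
\end{equation}
The first formula follows from the effect of $F_k$ on paths of length two. The second follows from the first and Step 1 with $J=\{1,2,3\}$. Indeed, a path that enters and leaves $J$ acts by an expression in $A,X,\iota,\pi$ that depends only on the path and the weight. Also, in a representation supported on $J$, each $A_j$ is killed by the coprime polynomials $\prod_{l\le j}(t+\xi'_l)$ and $\prod_{l>j}(t+\xi'_l)$, so the representation is zero.

\smallskip
\emph{Step 4: the Weyl group element.} Let $w_0$ be the longest element of the Weyl group of $E_7$. It is central and acts as $-1$ on the $E_7$ lattice. Let $w_q$ be the longest element of $\langle s_{q_1},s_{q_2}\rangle$, and put $w=w_0w_q$. This is an involution. The positive roots that it makes negative are all positive roots of $E_7$ except $\alpha_{q_1},\alpha_{q_2},\alpha_{q_1}+\alpha_{q_2}$. Put
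\[\rho=3\alpha_p+2\alpha_{q_2}+4\alpha_{q_1}+6\alpha_0+5\alpha_1+4\alpha_2+3\alpha_3 .\]
Then $(\rho,\alpha_3)=2$, the vector $\rho$ is orthogonal to the other simple roots of $E_7$, and $(\rho,\rho)=6$. Hence $2\alpha_4+\rho$ is orthogonal to $E_7$, which gives
\begin{equation}\label{w0}
w_0\alpha_4=\alpha_4+\rho .
\end{equation}

We claim that $F_w$ is defined in weight $\lambda=\lambda^\xi$. We have $\xi_1+\dots+\xi_4=1$, and the $\xi_k$ are linearly independent over $\F_2$. Indeed, under the Frobenius map $\sigma$ the field $E$ is isomorphic to the module $\F_2[\sigma]/(\sigma+1)^4$, and any element of nonzero trace generates it. For $\beta=\sum_{v\neq 4} b_v\alpha_v$ we have
\[\lambda(\beta)=b_p+(b_0+b_1)\xi_1+(b_1+b_2)\xi_2+(b_2+b_3)\xi_3+b_3\xi_4 .\]
So $\lambda(\beta)=0$ if and only if $\beta\equiv b_p\rho+\gamma\pmod 2$ for some $\gamma\in\{0,\alpha_{q_1},\alpha_{q_2},\alpha_{q_1}+\alpha_{q_2}\}$.

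Suppose such a $\beta$ is a root. Then $\gamma\ne0$, since $\beta$ has odd inner product with some root of $E_7$. Next, $b_p$ is even, since $\rho+\gamma$ has norm $8\not\equiv2\pmod4$. Now $(\beta\pm\gamma)/2$ are lattice vectors whose norms add up to $2$. One of them is zero, so $\beta=\pm\gamma$. This proves the claim.

Define an additive map $\Lambda\colon L\to\operatorname{End}N_4$ by $\Lambda(\alpha_v)=\lambda_vI$ for $v\ne4$ and $\Lambda(\alpha_4)=d_4u_4$. The functor $F_v$ replaces $\Lambda$ by $\Lambda\circ s_v$. By \eqref{w0}, $w$ acts trivially modulo $2L+\mathbb Z\rho+\mathbb Z\alpha_{q_1}+\mathbb Z\alpha_{q_2}$, and $\Lambda$ vanishes on this subgroup. Therefore $F_w$ preserves both the weight $\lambda^\xi$ and the operator $X$. Put
\[D_\xi M=\res_\xi F_w\ext_\xi M .\]
By \eqref{w0}, $\dim(F_wN)_0=6\dim N_4-\dim N_0$. Since $F_w$ is an exact equivalence, Step 3 gives the dimension formula and the correspondence of subobjects over $E$.

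A module with $h(A)=0$ can be framed with $W=0$, and the dimension formula then gives $V=0$. This proves (a) over $E$. Over another finite field, restrict scalars to $\F_2$ and extend them to $E$.

\smallskip
\emph{Step 5: descent to $\F_2$.} For $k\in\{1,2,3\}$ we have $w=s_kw'=w's_k$ with $w'$ shorter than $w$. Hence $F_wF_kN\cong F_{w'}N\cong F_kF_wN$. By \eqref{swap}, $D_\xi M$ is independent of the ordering $\xi$ up to $\cong$.

Let $M$ be defined over $\F_2$. The Frobenius map induces a semilinear isomorphism $D_\xi(M\otimes E)\to D_{\sigma\xi}(M\otimes E)$. So $D_\xi(M\otimes E)$ has a $\sigma$-semilinear automorphism $\Phi$ that acts on $W\otimes E$ as $1\otimes\sigma$. The linear automorphism $\Phi^4$ is the identity on $W\otimes E$. By (a), the image of $W\otimes E$ generates the module, so $\Phi^4=1$. By Galois descent, the fixed points of $\Phi$ form a framed module $DM$ over $\F_2$ with $DM\otimes E=D_\xi(M\otimes E)$.

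Finally, a subobject $(U',Y\otimes E)$ with $Y\subseteq W$ is defined over $\F_2$, because $U'$ is generated by the image of $Y$. This gives the correspondence over $\F_2$.
\end{proof}

\section{Reducts and strict framings}\label{s:strict}

A framed module is \emph{strict} if $\iota$ is injective and $\pi$ is surjective. Then $X$ is similar to the restriction of $A$ to $\im h(A)$, so $X$ and $\dim V$ determine $A$ up to similarity. Every module has a \emph{standard} strict framing, with $W=\im h(A)$, $\iota$ the inclusion and $\pi=h(A)$.

In any framed module, $\iota$ and $\pi$ are bijective on the primary components coprime to $h$. Also, as $\F_2[t]$-modules, $h(A)V$ is a subquotient of $W$, and $h(X)W$ is a subquotient of $V$. So the $h$-exponents of $A$ and $X$, listed in decreasing order, differ termwise by at most one.

Conversely, suppose that a module $V$ and an operator $X$ have the same elementary divisors coprime to $h$. Suppose that the $h$-exponents $\mu$ of $X$ are paired with the $h$-exponents $\nu$ of $A$ so that $|\mu-\nu|\le1$. Then we can \emph{frame $V$ by $X$} one block at a time. On the part coprime to $h$, take $\iota=I$ and $\pi=h(A)$. On a pair of blocks $\F_2[t]/(h^\mu)$ and $\F_2[t]/(h^\nu)$ with $\mu\ge\nu$, let $\iota$ be the natural surjection and let $\pi$ be multiplication by $h$. If $\mu<\nu$, do the opposite.

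\begin{lem}\label{reduct}
Let $A$ be a matrix with exactly $a$ elementary divisors equal to $h$. Let $X$ be its restriction to $\im h(A)$, and put $m=\rank h(A)$ and $\delta=m-a$.
\begin{enumerate}
\item[(a)] If $A$ is good, then it has a good $h$-reduct.
\item[(b)] If $A'$ is an $h$-reduct, and $(\mu_k,\nu_k)$ are the paired exponents of $X$ and $A'$, then
\begin{equation}\label{delta}
\delta=\sum_k\bigl(\nu_k-\max(\mu_k-1,0)\bigr).
\end{equation}
All terms are nonnegative, so $\delta\ge0$.
\item[(c)] Let $M$ be a realization of an $h$-reduct, framed by $X$. If $DM$ is strict, then its module realizes $A$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply $D$ to the standard framing. Part (c) follows from the dimension formula. For (b), let $\ell$ be the number of nonzero $\mu_k$. Then $A$ has order $n=m+4a+4\ell$, so $A'$ has order
\begin{equation}\label{order}
6m-n=m-4\ell+4\delta .
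\end{equation}
This order also equals $m+4\sum_k(\nu_k-\mu_k)$, and \eqref{delta} follows.
\end{proof}

Call a framed module $(S,Y)$ over $E$ \emph{exceptional} if $\dim S=6$, $\dim Y=1$, and $X$ acts on $Y$ as a root $\xi$ of $h$.

\begin{lem}\label{exc}
If $M\otimes E$ has no exceptional subobject or quotient, then $DM$ is strict. Every exceptional $(S,Y)$ has the following properties.
\begin{enumerate}
\item[(a)] The operator $h(A)$ has rank one. In particular $A$ is not cyclic.
\item[(b)] $\iota Y\ne0$ and $\iota Y\cap\im P=0$.
\item[(c)] A linear form $\psi$ on $S$ with $\psi P=\psi QP=0$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $\iota$ and the cokernel of $\pi$ are killed by $h(X)$. So if $DM$ is not strict, then $DM\otimes E$ has a subobject or quotient $(0,Y)$, where $Y$ is a line on which $X$ acts as a root of $h$. The corresponding subobject or quotient of $M\otimes E$ is exceptional.

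Let $(S,Y)$ be exceptional. By Proposition~\ref{dual}(a), $h(A)=\iota\pi$ is nonzero. So it has rank one and nullity five, which gives (a). Also $(A+\xi)h(A)=0$. A vector $x\in\iota Y\cap\im P$ satisfies $Qx=(\xi+1)x$, so $x=0$. This gives (b).

The module $S$ is simple. Indeed, a nonzero submodule $U$ has $h(A)U\neq0$, so it contains $\iota Y$. Then $h(A)$ kills $S/U$, and $U=S$.

For (c), transpose. We must rule out a nonzero vector $x$ with $Px=PQx=0$. Put $y=PQ^2x$. Then
\[Ax=Qx,\qquad A^2x=Q^2x,\qquad A^3x=y,\qquad A^4x=y+Qy .\]
The space $Z_0=\langle x,Qx,Q^2x,y\rangle$ is $P$-invariant. The space $Z=Z_0+\langle Qy\rangle$ is $A$-invariant, because $(A+\xi)h(A)=0$. We have $h(A)x\in Qy+\langle x,Qx,Q^2x\rangle$. Applying $A+\xi$ gives
\[PQy+Q^2y\equiv\xi Qy\pmod{Z_0}.\]
Applying $P$ to this gives $PQ^2y\equiv(1+\xi)PQy\pmod{Z_0}$. Hence
\[AQ^2y=PQ^2y\equiv(1+\xi)Q^2y\pmod Z.\]
But $1+\xi$ is a root of $\bar h$, so it is not an eigenvalue of $A$. Therefore $Q^2y\in Z$. Now $Z$ is a nonzero submodule of dimension at most five, a contradiction.
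\end{proof}

\section{Chains}\label{s:chain}

The \emph{trace} of a monic polynomial is the trace of its companion matrix. Note that $A$ is good if and only if $A+I$ is good, and that this shift exchanges $f$ and $g$.

\begin{lem}\label{sextic}
Let $K$ be a finite field of characteristic two, and let $\chi\in K[t]$ be a monic sextic of trace zero. Then $\chi$ is the characteristic polynomial of $A$ for a module over $K$ with $\rank P=2$, and also for one with $\rank P=4$.
\end{lem}

\begin{proof}
For $L_0,L_1\in\mathrm M_2(K)$ put
\begin{equation}\label{block}
P=\begin{pmatrix}I&L_1&L_0\\0&0&0\\0&0&0\end{pmatrix},\qquad
Q=\begin{pmatrix}0&0&0\\I&0&0\\0&I&0\end{pmatrix}.
\end{equation}
Then $A$ is a block companion matrix of $\tau I+L$, where $\tau=t^3+t^2$ and $L=tL_1+L_0$. Its characteristic polynomial is $\tau^2+\tau\operatorname{tr}L+\det L$.

Write $\chi=\tau^2+\tau l+q$ with $\deg l\le1$ and $\deg q\le2$, and homogenize $l,q$ to forms of degrees one and two. By the Chevalley--Warning theorem, the quadratic form $z^2+l(t,s)z+q(t,s)$ has a nontrivial zero $(z_0,t_0,s_0)$. Clearly $(t_0,s_0)\ne(0,0)$. Choose a linear form $z(t,s)$ with $z(t_0,s_0)=z_0$. The binary form $z^2+lz+q$ then has a nontrivial zero, so it is a product $uv$ of linear forms. Take $L=\left(\begin{smallmatrix}z&u\\v&z+l\end{smallmatrix}\right)$ with $s=1$.

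For rank four, apply this to $\chi(t+1)$ and replace $P$ by $P+I$.
\end{proof}

\begin{lem}\label{tail}
For $0\le i\le3$ and $j\ge0$ there is a module $Z$ with the following properties.
\begin{enumerate}
\item[(a)] $Z$ realizes $(i+j)C_h\oplus C_\chi$ for some $\chi$ coprime to $h$, of degree $i+2j$ and trace $j\bmod2$.
\item[(b)] $\rank P=3i+4j$ and $\im h(A)\cap\im P=0$.
\item[(c)] $Z=\im P+Q\im P$. If $i\le2$, then also $Z=\im P+\ker Q$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two observations. First, if $A+I$ is invertible, then $\im P\cap\ker Q=0$; and always $\dim\ker Q\ge\frac13\dim Z$. Second, if $Z=\im P+\ker Q$, then $\im P+Q\im P=\im P+\im Q$. This is a submodule, and $A$ vanishes on the quotient.

\emph{The case $j=0$.} Take the module with $P=0$ and $Q=C_{t^i}$, with its standard framing, and apply $D$. The resulting module $Z$ has dimension $5i$ and realizes $iC_h\oplus C_{t^i}$. By Proposition~\ref{dual}(b), it has a filtration with $i$ factors, each realizing $C_h\oplus C_t$.

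Each factor is simple, by Proposition~\ref{dual}(a). On a factor, $\rank P$ is odd because $\operatorname{tr}A=1$. It is not $5$, because $A+I$ is invertible. It is not $1$, because $\im P+Q\im P+Q^2\im P$ is a submodule. So it is $3$, and $\rank P=3i$ on $Z$.

The space $\im h(A)$ is the generalized kernel of $A$. In a factor, $Px=x$ and $Ax=0$ imply $Qx=x$, so $x=0$. The filtration now gives (b). For $i\le2$ we have $3i+\lceil5i/3\rceil=5i$, so the first observation gives $Z=\im P+\ker Q$. The same holds for each factor. By the second observation each factor equals $\im P+Q\im P$, and this property passes to extensions.

\emph{The case $i=0$, $j\ge1$.} Let $K=\F_{2^j}$ and let $x$ generate a normal basis of $K$ over $\F_2$. Then $x$ has trace one, so $q=t^2+t+x$ is irreducible over $K$. A root of $q$ has a minimal polynomial $\chi$ over $\F_2$ of degree $2j$ and trace $j\bmod 2$. In particular $\chi\ne h$. Lemma~\ref{sextic} gives a module $Z$ over $K$ with characteristic polynomial $hq$ and $\rank_KP=4$. Over $\F_2$ it satisfies (a). It satisfies (c) by the two observations, since $A$ and $A+I$ are invertible.

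Put $W=\im h(A)$, and suppose $0\ne u\in W\cap\im P$. Since $q$ is irreducible, $W=\langle u,Qu\rangle_K$. Put $U=\langle u,Qu,Q^2u\rangle_K$. Then $PQu=AQu+Q^2u\in U$, so $PW\subseteq U$. Also $PQ^2u=P(AQu+Qu)\in PW$. Thus $U$ is a proper submodule containing $W$, and $h(A)$ kills $Z/U$. This contradicts Proposition~\ref{dual}(a).

In general, take the direct sum of the two modules.
\end{proof}

A \emph{chain} is a module $V$ with linearly independent vectors $e_1,\dots,e_m$, whose span $W$ is $A$-invariant, such that
\begin{itemize}
\item $Ae_k\in e_{k+1}+\langle e_1,\dots,e_k\rangle$ for $k<m$;
\item $h(A)V\subseteq W$;
\item $W\cap\im P=\langle e_k:k\in T\rangle$ for a set $T$ with $1\in T$ and $m\notin T$.
\end{itemize}
Its \emph{type} is $(m,r)$, where $\dim V=m+4r$. Its \emph{trace} is the trace of $A|_W$. Its \emph{word} is the indicator of $T$, written as a binary string of length $m$. The chain is \emph{full} if each of $1,\dots,m-1$ is a difference $l-k$ with $k\in T$ and $l\in\{1,\dots,m\}\setminus T$.

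Let $u\in W\cap\im P$, and let $\varphi$ be a linear form vanishing on $\im P$. Then $P+u\varphi$ is an idempotent with the same image as $P$. We call this change of $P$ a \emph{feedback}. It keeps $W$ invariant and does not change the action on $V/W$. For $l\notin T$ there is such a form $\varphi_l$ that equals $1$ on $e_l$ and vanishes on the other $e_k$. So feedback can change any single entry $(k,l)$ of $A|_W$ with $k\in T$ and $l\notin T$.

\begin{lem}\label{feedback}
Let $V$ be a full chain of type $(m,r)$, and let $\chi$ be a monic polynomial of degree $m$ with the same trace. Feedbacks turn $V$ into a chain with $A|_W$ similar to $C_\chi$. Moreover:
\begin{enumerate}
\item[(a)] If $r=0$ or $\chi$ is coprime to $h$, this chain realizes $rC_h\oplus C_\chi$.
\item[(b)] If $\chi=h^{e-1}$ and $W+\im P\ne V$, one can also arrange $h(A)V=W$. The chain then realizes $(r-1)C_h\oplus C_{h^e}$.
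\end{enumerate}
\end{lem}

\begin{proof}
The matrix $A|_W$ is upper Hessenberg with ones on the subdiagonal, so $e_1$ is a cyclic vector. The coefficient of $t^{m-d-1}$ in its characteristic polynomial is the sum of the entries $(k,l)$ with $l-k=d$, plus a polynomial in the entries with $l-k<d$. By fullness we can adjust these coefficients successively for $d=1,\dots,m-1$. This argument works over any commutative $\F_2$-algebra. Part (a) follows.

For (b), suppose $h(A)V\ne W$. Then $h(A)V\subseteq h(A)W$, the unique maximal invariant subspace of $W$. Choose a form $\varphi$ vanishing on $W+\im P$, and a vector $x$ with $\varphi(x)=1$. The feedback $e_1\varphi$ gives $\tilde A=A+e_1\varphi$, which agrees with $A$ on $W$. We have
\[\tilde A^kx-A^kx=\sum_{l=0}^{k-1}\varphi(A^lx)A^{k-1-l}e_1 .\]
So $h(\tilde A)x-h(A)x=\theta(A)e_1$ for a monic cubic $\theta$. This vector is not in $h(A)W$. Hence $h(\tilde A)V=W$.
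\end{proof}

\subsection*{Basic chains}
For $\ell\in\{2,3\}$, $0\le i\le\ell$ and $j\ge0$, we define a chain $G(\ell,i,j)$ on $\langle e_1,\dots,e_\ell\rangle\oplus Z$. Here $Z$ is the module of Lemma~\ref{tail}, and it is to be a submodule. Let $v$ be a cyclic vector of $h(A)Z$, with $v=0$ if $Z=0$. Put $Pe_1=e_1$ and $Qe_1=e_2$.
\begin{itemize}
\item If $\ell=2$, write $v=x+y$ with $x\in PZ$, $y\in Z$ and $Qy=0$. Put $Pe_2=x$ and $Qe_2=y$.
\item If $\ell=3$, write $v=x+Qz$ with $x,z\in PZ$. Put $Pe_2=z$, $Qe_2=e_3+z$, $Pe_3=x$ and $Qe_3=Qz$.
\end{itemize}
In both cases $P^2=P$, $Q^3=0$, $Ae_\ell=v$ and $\im P=\langle e_1\rangle\oplus PZ$. Continue $e_1,\dots,e_\ell$ by the basis $v,Av,\dots$ of $h(A)Z$. This gives a chain of type $(\ell+i+2j,\,i+j)$, with trace $j+1$ and word $10\cdots0$. The subspace $W+\im P$ has codimension $i$.

Write $[10]=G(2,0,0)$ and $[100]=G(3,0,0)$. Let $[110]$ be the chain with $Q=C_{t^3}$ and $P=\operatorname{diag}(1,1,0)$. It has type $(3,0)$, trace $0$ and word $110$.

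To \emph{concatenate} chains $V$ and $V'$, take $V\oplus V'$ and add $e'_1\varphi_m$ to $P$, where $\varphi_m$ is extended by zero on $V'$. The result is a chain whose word is the concatenation of the two words. Types, traces and the codimensions of $W+\im P$ add. We obtain the following chains of type $(m,r)$. In each row $s\ge0$ is determined by $m$, and traces are taken modulo $2$.

\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
\text{parity and trace}&\text{range}&\text{chain}\\\hline
m\text{ odd, trace }(m-1)/2&r=0,\ m\ge3&[10]^s[100]\\
&1\le r<m/2&[10]^s\,G(2,1,r-1)\\\hline
m\text{ even, trace }m/2+1&r=0,\ m\ge8&[10]^s[100][100]\\
&1\le r<m/2&[10]^s\,G(3,1,r-1)\\
&2\le r=m/2&G(2,2,r-2)\\\hline
m\text{ even, trace }m/2&r=0,\ m\ge6&[10]^s[110][100]\\
&1\le r<m/2&[10]^s\,G(2,0,r)\\
&r=2,\ m\ge8&[10]^s[100]\,G(3,2,0)\\
&3\le r\le m/2&[10]^s\,G(3,3,r-3)
\end{array}
\]

All these chains are full. Their words have the form $(10)^s10^{d-1}$ or $(10)^s\,1\varepsilon0\,10^{d-1}$, with $d\ge3$ and $\varepsilon\in\{0,1\}$. The last block gives the differences $1,\dots,d-1$. The pairs with $k\in\{1,3,\dots,2s+1\}$ and $l\in\{m-1,m\}$ give all the remaining differences, except $d$ in the second form. For that difference take $(k,l)=(2s+1,m-2)$ if $d\ge4$, and $(k,l)=(2s+2,m)$ if $\varepsilon=1$. In the only other case we have $d=3$, $\varepsilon=0$ and $s\ge1$, and we take $(k,l)=(1,4)$.

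\section{One primary block and copies of $C_h$}\label{s:block}

\begin{prop}\label{base}
Let $\chi\ne h$ be a positive power of an irreducible polynomial over $\F_2$. Let $m=\rank h(C_\chi)$ and $0\le k\le m$. Then $kC_h\oplus C_\chi$ is good, provided that
\[(\chi,k)\notin\{(\bar h,0),\ (\bar h,4),\ (h^2,3),\ (h^3,8)\}.\]
\end{prop}

\begin{proof}
\emph{Case 1: $\chi$ is coprime to $h$.} Here $m=\deg\chi$. The only $h$-reduct of $kC_h\oplus C_\chi$ is $(m-k)C_h\oplus C_\chi$. By Lemma~\ref{reduct}(a) we may therefore assume $k\le m/2$.

Apply Lemma~\ref{feedback}(a) to the chains in the table, with $r=k$. For odd $m$, the other trace is obtained by using $\bar h$ and $\chi(t+1)$ and then adding $I$. The only primary quartics of trace one are $f$ and $g$. So only the following cases remain.

\emph{$k=0$, $m\le2$.} For $\chi=t^2+t+1$ use the full chain $[10]$. Otherwise take $P=0$ or $P=I$.

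\emph{$k=0$, $m=4$, trace zero.} Put $Pe_1=Pe_2=e_2$ and $Pe_3=Pe_4=e_4$. Put $Qe_1=0$, $Qe_2=e_3+c_2e_1$, $Qe_3=c_3e_1$ and $Qe_4=c_4e_1$. Then $P^2=P$ and $Q^3=0$. The Hessenberg argument of Lemma~\ref{feedback} shows that suitable $c_2,c_3,c_4$ make $A$ similar to $C_\chi$.

\emph{$k=0$, $m=6$, trace zero.} If $\chi$ is irreducible, use Lemma~\ref{sextic}. Otherwise $\chi$ is the square of a cubic, because $(t^2+t+1)^3$ has trace one. After a shift by $I$ if necessary, the cubic is $t^3+t^2+z$ with $\deg z\le1$. Use \eqref{block} with $L=\left(\begin{smallmatrix}z&1\\0&z\end{smallmatrix}\right)$. The resulting $A$ is cyclic, because $\tau I+L$ has an entry equal to $1$.

\emph{$k=1$, $m=2$.} The matrix is similar to $C_{h\chi}$. If $h\chi$ has trace one, use the chain $[110][100]$. Otherwise $\chi=t^2+t+1$, so $h\chi$ is squarefree and Lemma~\ref{sextic} applies.

\emph{$k=2$, $m=4$, trace zero.} The polynomial $t^4+t+1$ is the only irreducible quartic of trace zero, so it is the one produced by the proof of Lemma~\ref{tail} for $i=0$, $j=2$. Every other $\chi$ is $\theta(t^2)$ for a quadratic $\theta$. Extend the scalars of the chain $[110][100]$ to the ring $K=\F_2[x]/(\theta(x))$, and use feedback to obtain the characteristic polynomial $h(t)(t^2+x)$. The two factors are comaximal. So the resulting $K[t]$-module is $K[t]/(h)\oplus K[t]/(t^2+x)$, which over $\F_2$ realizes $2C_h\oplus C_\chi$.

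\smallskip
\emph{Case 2: $\chi=h^e$ with $e\ge2$.} Here $m=4(e-1)$ and $X=C_{h^{e-1}}$. Put $r=k+1$, so that $1\le r\le m+1$ and the matrix has order $m+4r$.

For $r=1$ the matrix is cyclic of order at least eight, and the chains of type $(4e,0)$ realize it.

Let $2\le r\le m/2$. The table contains a chain of type $(m,r)$, with the trace of $h^{e-1}$, that ends in $G(\ell,i,j)$ with $i\ge1$. (For $m=4$ the required trace is one, and the chain is $G(2,2,0)$.) Lemma~\ref{feedback}(b) gives a realization. If $r<m/2$, we can and do choose the chain with $\ell=3$.

We claim that for $1\le r<m/2$ these realizations, with their standard framings, have no exceptional subobject or quotient over $E$. For $r=1$ this follows from Lemma~\ref{exc}(a), since $A$ is cyclic. Let $r\ge2$.

In an exceptional quotient $(S,Y)$, the image of the cyclic vector $e_1\in W$ spans $Y$. Since $Pe_1=e_1$, this contradicts Lemma~\ref{exc}(b).

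Suppose $(S,Y)$ is an exceptional subobject. Write $V=V_0\oplus\langle e'_1,e'_2,e'_3\rangle\oplus Z$, where the last two summands come from the final piece $G(3,i,j)$. Let $\psi$ be the $e'_3$-coordinate. Then $\psi Q$ is the $e'_2$-coordinate. Concatenation and feedback do not change $\im P$, so $\psi P=\psi QP=0$. By Lemma~\ref{exc}(c), $\psi$ vanishes on $S$.

Let $y$ span $Y\subseteq S\cap(W\otimes E)$, so that $Ay=\xi y$. Its $Z$-component $y_Z$ lies in $h(A_Z)Z\otimes E$, where $A_Z$ is the original operator of $Z$. The $Z$-component of $Ay$ is $\psi(y)v+A_Zy_Z=A_Zy_Z$. Since $\xi$ is not an eigenvalue of $A_Z$ on $h(A_Z)Z$, we get $y_Z=0$. Thus $y$ has zero $e_m$-coordinate. This is impossible for an eigenvector of a Hessenberg matrix with ones on the subdiagonal, and the claim is proved.

By Lemma~\ref{exc}, the duals of these framed modules are strict. They have the same $X$ and have dimension $m+4(m-r)$. This settles the values $m/2<r\le m-1$.

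For $r=m$ with $e\ne2$, the matrix $C_{h^{e-1}}$ is a good $h$-reduct. For $r=m+1$ with $e\ne3$, the matrix $C_{h^{e-2}}$ is a good $h$-reduct (it is empty if $e=2$). These reducts are cyclic, so Lemmas~\ref{exc} and~\ref{reduct}(c) finish the proof.
\end{proof}

\section{Proofs of the theorems}\label{s:proof}

To iterate the duality we need a property that guarantees strictness and is inherited at each step. For a module $V$ put
\[K_h(V)=\ker\bar h(A)\oplus\bigl(\ker h(A)\cap\im h(A)\bigr).\]
Call a subspace $K\subseteq V$ \emph{thin} if $\dim(U\cap K)\le\frac12\dim U$ for every submodule $U$. Call $V$ \emph{$h$-tame} if $K_h(V)$ is thin in $V$ and $K_h(V^*)$ is thin in $V^*$. Direct sums of $h$-tame modules are $h$-tame: for $U\subseteq V_1\oplus V_2$, add the inequalities for $U\cap V_1$ and for the projection of $U$ to $V_2$.

\begin{lem}\label{tame}
\textup{(a)} Every realization of a matrix $kC_h\oplus C_\chi$ as in Proposition~\ref{base} is $h$-tame.

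\textup{(b)} Let $M=(V',W)$ be a framed module such that $\ker\pi$ is thin in $V'$ and $\ker\iota^*$ is thin in $V'^*$. Then $DM$ is strict and its module is $h$-tame.
\end{lem}

\begin{proof}
(a) If $\chi$ is coprime to $fg$, then $K_h(V)=0$. Otherwise $\dim K_h(V)=4$, and every submodule has dimension divisible by four. A nonzero submodule then has dimension at least eight, by Proposition~\ref{dual}(a). The same argument applies to $V^*$.

(b) Every subobject $(U,Y)$ of $M$ satisfies $\dim U\le2\dim\pi U\le2\dim Y$. By transposition, every quotient also satisfies $\dim U\le2\dim Y$. By Proposition~\ref{dual}, every subobject $(U,Y)$ of $DM$ or of $(DM)^*$ therefore satisfies $\dim U\ge4\dim Y$.

Now work in $DM$. The subobject $(0,\ker\iota)$ shows that $\iota$ is injective. For a submodule $U$, the subobject $(U,\iota^{-1}U)$ shows that $\dim(U\cap\im\iota)\le\frac14\dim U$. Since $K_h\subseteq\im h(A)\subseteq\im\iota$, the subspace $K_h$ is thin. The same argument in $(DM)^*$ shows that $\pi$ is surjective and gives the other half of tameness.
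\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We use induction on $n$, for both choices of $h$. Together with the theorem we prove two more statements about matrices of order $n$.
\begin{enumerate}
\item[(T)] If $A$ is good and $a\ge b$, then $A$ has an $h$-tame realization.
\item[(M)] If $2C_h\oplus B$ is good, then $C_{h^2}\oplus B$ is good.
\end{enumerate}
The case $n=0$ is trivial. Put $m=\rank h(A)$. Part (i) follows from Lemma~\ref{reduct}(a),(b).

\smallskip
\emph{Part \textup{(ii)}, and \textup{(T)} in this case.} The only $h$-reduct of $(4s-1)C_h\oplus sC_{h^2}$ is $C_h$. So this matrix is not good.

In general, let $\chi_1,\dots,\chi_s$ be the elementary divisors of $A$ other than $h$. Put $m_j=\rank h(C_{\chi_j})\ge1$, so that $\sum m_j=m$. By Proposition~\ref{base}, the matrix $(m_j-\delta_j)C_h\oplus C_{\chi_j}$ is good whenever $\delta_j$ lies in
\[
\Delta_j=\begin{cases}
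\{1,2,3\}&\text{if }\chi_j=\bar h,\\
\{1,\dots,8\}&\text{if }\chi_j=h^3,\\
\{0,2,3,4\}&\text{if }\chi_j=h^2,\\
\{0,\dots,m_j\}&\text{otherwise.}
\end{cases}
\]
Since $a\ge b$, we have $b+c\le\delta\le m-b$. If some $\chi_j$ differs from $h^2$, then $\Delta_1+\dots+\Delta_s$ contains every integer from $b+c$ to $m-b$. If all $\chi_j$ equal $h^2$, the only integer it can omit from this range is $1$, and $\delta=1$ gives exactly the excluded matrix.

So outside the excluded case we can write $\delta=\sum\delta_j$ with $\delta_j\in\Delta_j$. Then $A$ is similar to the direct sum of the matrices $(m_j-\delta_j)C_h\oplus C_{\chi_j}$. It has an $h$-tame realization by Lemma~\ref{tame}(a).

\smallskip
\emph{Part \textup{(iii)}, and \textup{(T)} in this case.} We have $m\ge4b+8c>4\delta$. By \eqref{order}, $6m-n<2m$. Hence $n>4m$ and $6m-n<n/2$. A good matrix has a good reduct by Lemma~\ref{reduct}(a).

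Conversely, suppose $A$ has a good $h$-reduct. Choose one, $A'$, in which the number $a'$ of elementary divisors equal to $h$ is minimal. Fix a pairing $(\mu,\nu)$ of the exponents of $X$ and $A'$. Any realization $V'$ of $A'$ can be framed by $X$ as in Section~\ref{s:strict}, and then $\ker\pi\subseteq\ker h(A')$. We show that $V'$ can be chosen so that Lemma~\ref{tame}(b) applies.

Suppose first that the pair $(2,1)$ does not occur. Exactly $c$ pairs have $\mu=2$, and each contributes at least $1$ to \eqref{delta}. The $a'$ pairs with $\nu=1$ have $\mu\le1$, and each contributes $1$. Thus $a'+c\le\delta<b+c$, so $a'<b$. The matrix $A'$ has $b$ elementary divisors equal to $\bar h$. By (T) in smaller order it has an $\bar h$-tame realization $V'$. Now $\ker\pi\subseteq\ker h(A')\subseteq K_{\bar h}(V')$, so $\ker\pi$ is thin. Likewise $\ker\iota^*$ is thin.

Suppose now that the pair $(2,1)$ occurs. Then no pair $(\mu,1)$ with $\mu\le1$ occurs. Otherwise we could replace these two pairs by $(2,2)$ and $(\mu,0)$. The new reduct would be good by (M) in smaller order, contradicting the minimality of $a'$.

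So every block with $\nu=1$ has $\mu=2$, and on such a block $\pi$ is injective and $\iota$ is surjective. On a block with $\nu\ge2$ we have $\ker h(A')\subseteq\im h(A')$. Therefore
\[\ker\pi\subseteq\ker h(A')\cap\im h(A')\subseteq K_h(V')\cap K_{\bar h}(V'),\]
and similarly for $\ker\iota^*$. By (T) we may choose $V'$ to be $h$-tame or $\bar h$-tame. Either way both kernels are thin.

In both cases Lemmas~\ref{tame}(b) and~\ref{reduct}(c) give an $h$-tame realization of $A$.

\smallskip
\emph{Statement \textup{(M)}.} The theorem is now available in order $n$. Let $A_1=2C_h\oplus B$ be good of order $n$, and put $A_2=C_{h^2}\oplus B$.

Suppose $A_2$ has at least as many elementary divisors equal to $h$ as equal to $\bar h$. The value of $\delta$ for $A_2$ exceeds that for $A_1$ by six, so it is at least six by Lemma~\ref{reduct}. Thus neither (i) nor the exception in (ii) applies to $A_2$. Let $A_1'$ be a good $h$-reduct of $A_1$. Passing from $A_1$ to $A_2$ adds a block $C_h$ to $X$. Hence $A_1'\oplus4C_h\oplus C_{h^2}$ is an $h$-reduct of $A_2$, and it is good by Proposition~\ref{base}. So $A_2$ is good by (ii) or (iii).

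Otherwise, apply the theorem to $A_2$ with $\bar h$ in place of $h$. The exception in (ii) does not apply, because $h^2$ is an elementary divisor. A good $\bar h$-reduct of $A_1$ has the form $2C_h\oplus B'$, and then $C_{h^2}\oplus B'$ is an $\bar h$-reduct of $A_2$. So case (i) does not occur, by Lemma~\ref{reduct}(b). In case (ii) we are done. In case (iii) this reduct has smaller order, so it is good by (M), and $A_2$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The index is at most four by \cite{St18}. Write $n=4k+y$ with $0\le y\le3$.

If $k>y$, then $kC_f\oplus yC_t$ has $\delta=y-k<0$. It is not good, so the index is four.

If $k\le y$, then $n\in\{1,2,3,5,6,7,10,11,15\}$, and each of these values arises. Let $A$ have order $n$. At most $k$ of its elementary divisors are powers of $f$ or $g$, and the remaining ones have total degree at least $y$. Hence
\[a+b+c\le k\le y\le\rank h(A).\]
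So Theorem~\ref{B}(ii) applies. Its exception cannot occur, since $4\nmid n$. Thus the index is at most three.

For $n\ge3$ the index exceeds two. Indeed, $A=C_{t^3+t+1}\oplus(n-3)C_t$ satisfies $A=(A^2+A)^2$. Suppose $A=P+Q$ with $P^2=P$ and $Q^2=0$. Then $A^2+A=PQ+QP+Q$ commutes with $P$, hence so do $A$ and $Q$. This gives $A^2+A=Q$ and $A=Q^2=0$, a contradiction.

The cases $n=1,2$ are immediate, since a nilpotent matrix of order $n$ satisfies $Q^n=0$, and not every matrix of order two is idempotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Write $A(a,b)=aC_f\oplus bC_g\oplus B$. If $x_2=4b+y-a$ is negative, then $A(x_0,x_1)$ has no $f$-reduct. Otherwise its only $f$-reduct is $A(x_2,x_1)$. Likewise, its only possible $g$-reduct is $A(x_0,x_{-1})$. These reducts define the same sequence, up to reversal and shift.

If $A$ is good, apply Lemma~\ref{reduct}(a) alternately with $f$ and $g$, starting with either one. This shows that all $x_k$ are nonnegative.

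Conversely, suppose all $x_k$ are nonnegative, and use induction on the order. The number $\delta$ in Theorem~\ref{B} is $x_2$ or $x_{-1}$, so case (i) does not occur. In case (ii), $A$ is good. In case (iii), the reduct is good by induction, and so $A$ is good.

The statement about $aC_f\oplus B$ is Theorem~\ref{B}(i),(ii) with $b=c=0$. Finally, let $y=0$ and $\theta=2+\sqrt3$. Then $x_k=u\theta^k+v\theta^{-k}$ for some real $u,v$. All terms are nonnegative exactly when $u,v\ge0$, that is, when $\theta^{-1}a\le b\le\theta a$.
\end{proof}

\end{document}
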